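\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\In}{\subseteq}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1. #2}\par\nopagebreak\medskip}

\title[A short proof of the rainbow blow-up lemma]{A short proof of the rainbow blow-up lemma for almost optimally bounded edge-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehard, Glock and Joos proved a rainbow blow-up lemma for locally bounded edge-colourings whose colour classes may be almost as large as counting permits. We give a short, self-contained proof of their lemma in its full generality. A sequential random procedure embeds almost all vertices, and greedy switchings insert the rest. We quote no hypergraph matching theorem and no earlier blow-up lemma. The only external tool is Azuma's inequality.
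\end{abstract}

\maketitle

\section{Introduction}

This paper is about finding rainbow copies of spanning graphs when there are barely enough colours. A subgraph of an edge-coloured graph is \emph{rainbow} if no colour occurs on it twice. A colouring is \emph{$k$-bounded} if every colour class has at most $k$ edges, and \emph{locally $\Lambda$-bounded} if no vertex meets more than $\Lambda$ edges of one colour. A $k$-bounded colouring of $G$ may have as few as $\lceil e(G)/k\rceil$ colours, so we cannot expect a rainbow copy of $H$ once $k$ is noticeably larger than $e(G)/e(H)$.

Several results come within a constant factor of this barrier. Albert, Frieze and Reed~\cite{AFR} found rainbow Hamilton cycles in $\mu n$-bounded colourings of $K_n$ for a small constant $\mu$, and B\"ottcher, Kohayakawa and Procacci~\cite{BKP} did the same for all graphs of bounded degree. Glock and Joos~\cite{GJ} proved a version of the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} for such colourings. Applications to decompositions and labellings, however, need the right constant. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} obtained it for trees in locally bounded colourings of $K_n$. Ehard, Glock and Joos~\cite{EGJ} then obtained it for all graphs of bounded degree, in quasirandom and in super-regular hosts. Our purpose is to give a much simpler proof of their result.

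\subsection{Main result}

An $n$-vertex graph $G$ is \emph{$(\eps,d)$-quasirandom} if its degrees are $(d\pm\eps)n$ and $e_G(A,B)=(d\pm\eps)|A||B|$ for any disjoint sets $A,B$ of at least $\eps n$ vertices each.

\begin{theorem}[{\cite[Theorem 1.3]{EGJ}}]\label{thm:quasi}
Given $d,\gamma\in(0,1]$ and $\Delta,\Lambda\in\mathbb N$, there are $\eps>0$ and $n_0$ with the following property. Let $G$ be an $(\eps,d)$-quasirandom graph on $n\ge n_0$ vertices, and let $H$ be a graph on $n$ vertices with $\Delta(H)\le\Delta$. Then every locally $\Lambda$-bounded and $(1-\gamma)e(G)/e(H)$-bounded edge-colouring of $G$ contains a rainbow copy of~$H$.
\end{theorem}

This follows quickly from a partite statement. A bipartite graph $G[V_1,V_2]$ is \emph{$(\eps,d)$-super-regular} if each vertex of $V_i$ has degree $(d\pm\eps)|V_{3-i}|$, and $e_G(A,B)=(d\pm\eps)|A||B|$ whenever $A\In V_1$ and $B\In V_2$ satisfy $|A|\ge\eps|V_1|$ and $|B|\ge\eps|V_2|$. We write $e^\alpha_G(A,B)$ for the number of edges of colour $\alpha$ between $A$ and~$B$.

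\begin{lemma}[Rainbow blow-up lemma {\cite[Lemma 1.4]{EGJ}}]\label{lem:main}
Given $d,\gamma\in(0,1]$ and $\Delta,\Lambda,r\in\mathbb N$, there are $\eps>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $H$ and $G$ be graphs with vertex partitions $(X_i)_{i\in[r]}$ and $(V_i)_{i\in[r]}$, and let $c\colon E(G)\to C$. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Delta(H)\le\Delta$, and each $X_i$ is independent and has size $|X_i|=|V_i|=(1\pm\eps)n$;
\item $G[V_i,V_j]$ is $(\eps,d)$-super-regular whenever $i\ne j$;
\item\label{cond:load} $c$ is locally $\Lambda$-bounded, and every $\alpha\in C$ satisfies
\[
\sum_{j<i}e^\alpha_G(V_j,V_i)\,e_H(X_j,X_i)\le(1-\gamma)dn^2 .
\]
\end{enumerate}
Then $H$ has a rainbow embedding into $G$ that maps each $X_i$ onto $V_i$.
\end{lemma}

To our knowledge, the only earlier proof is the one in~\cite{EGJ}. It refines the partitions until $H$ induces matchings between clusters. It then maintains the super-regularity, colour bounds and colour codegrees of a system of candidacy graphs through repeated applications of the pseudorandom matching theorem of~\cite{EGJmatch}, and finishes with the rainbow blow-up lemma of~\cite{GJ}. Ehard and Joos~\cite{EJ} follow a similar scheme for approximate decompositions. The proof below needs no refinement, no regularity of candidacy graphs and neither of these two theorems. What it needs about matchings is proved from scratch in Section~\ref{sec:match}.

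\section{Proof overview}

We keep three ideas from~\cite{EGJ}. The colours are split at random, with a small reserve set aside. The clusters are embedded one after another, as in the work of R\"odl and Ruci\'nski~\cite{RR}. The embedding of one cluster is viewed as a matching in a hypergraph whose edges consist of a vertex of $H$, its image and the colours that this choice would use.

The first difference is how we find the matching. We treat the vertices one at a time. Whenever a colour or a host vertex survives a step, we divide its weight by the conditional probability of that survival. Weighted counts are then almost martingales, so every step behaves as though nothing had been used up. This rescaling, and the martingale which shows that the weights stay under control, come from the online matching algorithm for graphs of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW}. Lemma~\ref{lem:match} adapts their argument to hypergraphs. For related statements proved by other methods, see~\cite{Kahn,EGJmatch}.

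The second difference is what we record about the embedding. A single inequality (Lemma~\ref{lem:approx}) bounds every local statistic of it by the corresponding statistic of a weighted uniformly random map. The usual counting lemma evaluates the latter. The inequality shows that few vertices or colours are in excessive demand, and hence that only $o(n)$ vertices are left over.

Finally, each leftover vertex $x$ takes the place of an embedded vertex $y$, and $y$ moves to an unused host vertex. Such switchings were used by B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} for randomly perturbed graphs. We perform them in the reserved colours. The same inequality supplies linearly many choices for $y$, and local boundedness lets us choose greedily.

\section{Preliminaries}

\subsection{Notation}
We write $N(x)$ for the neighbourhood of $x$ in $H$, and put $N[x]:=N(x)\cup\{x\}$ and $a_+:=\max\{a,0\}$.

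Fix $d,\gamma,\Delta,\Lambda,r$. If Lemma~\ref{lem:main} failed, there would be a sequence of counterexamples with $n\to\infty$ and $\eps\to0$. We argue along such a sequence and construct the embedding for all large~$n$. Every $O(\cdot)$ and $o(\cdot)$ is uniform over the vertices, colours, sets and functions under discussion. An event holds \emph{with very high probability} (wvhp) if it fails with probability $n^{-\omega(1)}$, again uniformly. Thus any $n^{O(1)}$ such events hold simultaneously wvhp.

\subsection{Probabilistic tools}
Azuma's inequality~\cite{Azuma} states that a martingale $Y_0,\dots,Y_m$ with $|Y_t-Y_{t-1}|\le b$ satisfies
\[
\pr\big[|Y_m-Y_0|\ge a\big]\le2\exp\big(-a^2/(2mb^2)\big)\qquad\text{for all }a>0.
\]
It has the following standard consequences.

\begin{fact}\label{fact:azuma}
Suppose a random process has $O(n)$ steps, and $Z_t=O(1)$ is determined by the first $t$ of them. Then wvhp $\sum_tZ_t=\sum_t\ex[Z_t\mid\text{first $t-1$ steps}]\pm n^{2/3}$. Also, if a function of $O(n)$ independent variables changes by $O(1)$ when one variable is altered, then wvhp it is within $n^{2/3}$ of its mean.
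\end{fact}

\subsection{Pseudorandom hypergraph matchings}\label{sec:match}
Given a weight function $w$ on the edges of a hypergraph, let $w(z)$, $w(z,z')$ and $w(z,z',z'')$ be the total weight of the edges containing the listed vertices.

\begin{lemma}\label{lem:match}
Let $k$ be fixed and $n$ large. Let $\cH$ be a hypergraph on at most $n^3$ vertices whose edges have size at most $k$. Let $X$ be an ordered set of at most $2n$ vertices such that each edge $e$ contains exactly one vertex $x(e)$ of~$X$. Suppose $w\colon E(\cH)\to[0,\infty)$ satisfies
\[
w(z)\le1\quad\text{and}\quad w(z,z')\le n^{-2/3}\qquad\text{for all vertices }z\ne z'.
\]
Then there is a random procedure that builds a matching by visiting each $x\in X$ in order and selecting at most one edge containing $x$, with the following properties. Here $p(e)$ is the conditional probability that $e$ is selected, given the outcome of all visits before that of $x(e)$.
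\begin{enumerate}[label={\rm(\alph*)}]
\item\label{m:spread} We always have $p(e)\le(\log n)^kw(e)$.
\item\label{m:test} For each $x\in X$ and each fixed $f\colon E(\cH)\to[0,1]$, wvhp
\[
\sum_{e\ni x}f(e)p(e)=\sum_{e\ni x}f(e)w(e)\pm\frac3{\log n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=1/\log n$, $L:=\delta^{-k}$ and $\kappa:=n^{-2/3}$. Identify $X$ with $[m]$, and call the other vertices \emph{resources}. We replace $w$ by $(1-2\delta)w$. Now $w(z)\le1-2\delta$ for all $z$, and it suffices to prove~\ref{m:test} with error~$\delta$.

\step{1}{The procedure}

Each resource $\rho$ carries numbers $s_t(\rho)$, starting from $s_0(\rho):=1$. Let $\xi_t(\rho):=0$ if $\rho$ lies in an edge selected in the first $t$ steps, and $\xi_t(\rho):=1/s_t(\rho)$ otherwise. For a vertex set $Q$, let $\xi_t(Q):=\prod_{\rho\in Q\sm X}\xi_t(\rho)$. In step $t$ we select at most one edge, taking each $e\ni t$ with probability
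\[
p(e):=w(e)\,\xi_{t-1}(e).
\]
For each resource $\rho$ we then set
\[
h_t(\rho):=\sum_{e\supseteq\{t,\rho\}}p(e)\qquad\text{and}\qquad s_t(\rho):=(1-h_t(\rho))\,s_{t-1}(\rho).
\]
There is one exception. If the numbers $p(e)$ of step $t$ would sum to more than $1$, or if $s_{t-1}(\rho)<\delta$ for some $\rho$, then the procedure \emph{stalls}: we put $p(e):=0$ in this and all later steps, so nothing changes any more.

The selected edges form a matching. In any step $t$ before stalling, $\xi_{t-1}(Q)\le L$ whenever $|Q|\le k$. This gives~\ref{m:spread}, and hence
\begin{equation}\label{eq:hazard}
h_t(\rho)\le Lw(t,\rho)\le L\kappa\qquad\text{and}\qquad\sum_th_t(\rho)\le L.
\end{equation}

\step{2}{Concentration}

We claim that for each vertex $z$ and each $f\colon E(\cH)\to[0,1]$, wvhp
\begin{equation}\label{eq:conc}
\sum_{e\ni z}f(e)w(e)\,\xi_{x(e)-1}(e\sm\{z\})=\sum_{e\ni z}f(e)w(e)\pm\delta .
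\end{equation}
Let $Y_t:=\sum_{e\ni z}f(e)w(e)\,\xi_{\min\{t,x(e)-1\}}(e\sm\{z\})$, so that \eqref{eq:conc} reads $Y_m=Y_0\pm\delta$. A step covers at most $k$ resources, which removes at most $kL\kappa$ from $Y_{t-1}$ by the codegree condition. By~\eqref{eq:hazard}, it multiplies each remaining term by $1+O(L\kappa)$. Hence $|Y_t-Y_{t-1}|=O(L^2\kappa)$.

To bound the drift, write $\ex_t$ for expectation given the first $t-1$ steps. Let $Q$ be a set of at most $k$ resources, and let $P_t$ be the conditional probability that step $t$ covers none of them. Then
\[
\ex_t[\xi_t(Q)]=\xi_{t-1}(Q)\cdot\frac{P_t}{\prod_{\rho\in Q}(1-h_t(\rho))}.
\]
By the Bonferroni inequalities, the numerator and the denominator both differ from $1-\sum_{\rho\in Q}h_t(\rho)$ by at most
\[
\sum_{\{\rho,\rho'\}\in\binom Q2}\big(Lw(t,\rho,\rho')+h_t(\rho)h_t(\rho')\big).
\]
Summed over $t$, this is $O(L^2\kappa)$ by~\eqref{eq:hazard} and the codegree condition. The denominator is at least $1/2$, so $\sum_t|\ex_t[\xi_t(Q)]-\xi_{t-1}(Q)|=O(L^3\kappa)$. Since $w(z)\le1$, it follows that
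\[
\sum_t\big|\ex_t[Y_t]-Y_{t-1}\big|=O(L^3\kappa)\le\delta/2 .
\]
By Azuma's inequality, $|\sum_t(Y_t-\ex_t[Y_t])|\ge\delta/2$ has probability at most $2\exp(-\Omega(\delta^2/(nL^4\kappa^2)))$, which is $n^{-\omega(1)}$. This proves~\eqref{eq:conc}.

\step{3}{The procedure does not stall}

Wvhp \eqref{eq:conc} holds with $f=1$ for all $z$, and then its left side is at most $1-\delta$. Suppose that the procedure nevertheless stalls, first in step~$t$. Taking $z=t$ shows that the intended probabilities in step $t$ sum to at most $1-\delta$. Taking $z=\rho$ and using $s_j(\rho)\xi_j(\rho)\le1$ shows that
\[
1-s_{t-1}(\rho)=\sum_{j<t}s_{j-1}(\rho)h_j(\rho)\le\sum_{e\ni\rho}w(e)\,\xi_{x(e)-1}(e\sm\{\rho\})\le1-\delta
\]
for every resource $\rho$. So neither reason for stalling applies, a contradiction. When the procedure does not stall, \ref{m:test} is \eqref{eq:conc} with $z=x$.
\end{proof}

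\section{Colour splitting}

From now on we work in the setting of Lemma~\ref{lem:main}. We delete all edges inside the sets $V_i$ and all unused colours, so $|C|=O(n^2)$. For $i\in[r]$ and $\alpha\in C$, the demand of $X_i$ for the colour $\alpha$ is measured by
\[
\ell_i(\alpha):=\sum_{j<i}\frac{e^\alpha_G(V_j,V_i)\,e_H(X_j,X_i)}{d|V_j||V_i|}.
\]
By~\ref{cond:load} we have $\sum_i\ell_i(\alpha)\le1-\gamma/2$. Hence we can choose probabilities $q_0(\alpha),\dots,q_r(\alpha)$ with sum $1$ such that
\[
q_0(\alpha)=\gamma/4\qquad\text{and}\qquad q_i(\alpha)\ge\ell_i(\alpha)+\gamma/(4r)\quad\text{for }i\in[r].
\]
Given a partition $C=C_0\cup\dots\cup C_r$, let $G_0$ consist of the edges with colours in $C_0$, and put $d_0:=\gamma d/4$. For $j<i$, $u\in V_j$ and $v\in V_i$, define
\[
g(u,v)=g(v,u):=\begin{cases}1/(d\,q_i(\alpha))&\text{if $uv$ is an edge whose colour $\alpha$ lies in $C_i$,}\\0&\text{otherwise.}\end{cases}
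\]
Note that $g=O(1)$.

\begin{lemma}\label{lem:split}
The partition of $C$ can be chosen so that for all $i\ne j$, $A\In V_i$ and $B\In V_j$,
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{s:g} $\sum_{u\in A,v\in B}g(u,v)=|A||B|+o(n^2)$;
\item\label{s:reg} $e_{G_0}(A,B)=d_0|A||B|+o(n^2)$;
\item\label{s:deg} each vertex of $V_j$ has $(d_0+o(1))|V_i|$ $G_0$-neighbours in $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each colour $\alpha$ independently into $C_i$ with probability $q_i(\alpha)$. Then~\ref{s:deg} holds wvhp by Fact~\ref{fact:azuma}, since $c$ is locally $\Lambda$-bounded.

Let $D$ be either $g-\one_G/d$ or $\one_{G_0}/d_0-\one_G/d$, regarded as a function on $V_i\times V_j$. It is bounded and vanishes on non-edges. On an edge, it has mean zero and depends only on the class to which the colour of that edge is assigned. Two applications of the Cauchy--Schwarz inequality give, for all $A$ and $B$,
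\[
\Big(\sum_{u\in A,v\in B}D(u,v)\Big)^4\le|V_i|^2|V_j|^2\sum_{u,u'\in V_i}\sum_{v,v'\in V_j}D(u,v)D(u',v)D(u,v')D(u',v').
\]
A term on the right has mean zero unless $uv$ is an edge whose colour recurs on one of the other three pairs. By local boundedness there are $O(n^3)$ such terms. The right side is thus a non-negative random variable with mean $O(n^7)$, and it is at most $n^{15/2}$ with probability $1-o(1)$. As $e_G(A,B)/d=|A||B|+O(\eps n^2)$, we obtain~\ref{s:g} and~\ref{s:reg}.
\end{proof}

We fix such a partition. All maps from subsets of $V(H)$ to $V(G)$ considered below send vertices of $X_i$ into $V_i$. Let $\psi$ be a uniformly random map of this kind on $V(H)$. Its values are independent, and it need not be injective. For $T\In V(H)$, put
\[
g_T(\psi):=\prod_{xy\in E(H[T])}g(\psi(x),\psi(y)).
\]
We shall remove factors from such products one at a time, using the standard argument behind the counting lemma (see, for example,~\cite{Lovasz}).

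\begin{fact}\label{fact:count}
Let $xy\in E(H)$. Let $F$ be a product of $O(1)$ functions of $\psi$, each of absolute value $O(1)$ and none depending on both $\psi(x)$ and $\psi(y)$. Then $\ex[F\cdot g(\psi(x),\psi(y))]=\ex[F]+o(1)$.
\end{fact}

\begin{proof}
Once all other values of $\psi$ are fixed, $F=a(\psi(x))\,b(\psi(y))$ with $a,b$ bounded. The bilinear form $\sum_{u,v}a(u)b(v)(g(u,v)-1)$ is $o(n^2)$ for indicator functions by Lemma~\ref{lem:split}\ref{s:g}, and therefore for all bounded $a,b$.
\end{proof}

\section{Approximate Embedding Lemma}

Order $V(H)$ so that $X_1$ comes first, then $X_2$, and so on. Let $N^-(x)$ be the set of neighbours of $x$ that precede it. A set $T\In V(H)$ is \emph{closed} if $N^-(x)\In T$ for all $x\in T$, and the \emph{closure} of a set is the smallest closed set containing it. Since $N^-(x)$ lies in earlier clusters than $x$, the closure of $N[x]$ stays within distance $r$ of~$x$.

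A \emph{test} is a deterministic family $(T_x,f_x)_{x\in V(H)}$, where $T_x$ is a closed set within distance $r$ of $x$, and $f_x$ is a function of maps $T_x\to V(G)$ with $0\le f_x=O(1)$. For a partial map $\phi$ we put $f_x(\phi):=0$ unless $\phi$ is defined on all of $T_x$. If we describe $f_x$ as a function of the images of a subset of $N[x]$, then $T_x$ is the closure of that subset. Functions that we do not specify are zero.

\begin{lemma}[Approximate Embedding Lemma]\label{lem:approx}
There is a random rainbow embedding $\phi$ of an induced subgraph of $H$ into $G$, with closed domain and using no colour of $C_0$, such that
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{a:test} for every test, wvhp
\[
\sum_xf_x(\phi)\le\sum_x\ex\big[f_x(\psi)g_{T_x}(\psi)\big]+O(n/\log n);
\]
\item\label{a:size} wvhp $\phi$ is defined on all but $o(n)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
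Let $x\in X_i$ and $v\in V_i$, and let $\theta$ be a map defined on $N^-(x)$. Let $R_x(\theta,v)$ consist of $v$ and the colours of those pairs $\theta(y)v$, $y\in N^-(x)$, that are edges of $G$. If all these pairs are edges and their colours are pairwise distinct, put
\[
w_x(\theta,v):=\frac1{|V_i|}\prod_{y\in N^-(x)}g(\theta(y),v).
\]
Otherwise put $w_x(\theta,v):=0$. Let $\theta_{z\to v}$ denote $\theta$ with its value at $z$ set to $v$. If $z$ is the last vertex of a closed set $T$, then its neighbours in $T$ are exactly $N^-(z)$. Hence every function $F\ge0$ satisfies
\begin{equation}\label{eq:peel}
\ex\Big[g_{T\sm\{z\}}(\psi)\sum_vw_z(\psi,v)F(\psi_{z\to v})\Big]\le\ex\big[F(\psi)g_T(\psi)\big].
\end{equation}

\step{1}{Constructing $\phi$}

We proceed in rounds $i=1,\dots,r$. In round $i$, call $x\in X_i$ \emph{active} if $\phi$ is defined on $N^-(x)$. For every active $x$ and every $v\in V_i$ with $w_x(\phi,v)>0$, form the edge $e=\{x\}\cup R_x(\phi,v)$ and give it the weight $w(e):=w_x(\phi,v)=O(1/n)$. This defines a hypergraph $\cH_i$ on $X_i\cup V_i\cup C_i$ with edges of size at most $\Delta+2$. Put
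\[
w'(e):=\frac{w(e)}{\max\{1,\max_{z\in e}w(z)\}}.
\]
Then $w'\le w$ and $w'(z)\le1$ for all $z$. Moreover $w(e)-w'(e)\le w(e)\sum_{z\in e}(1-1/w(z))_+$, so
\begin{equation}\label{eq:loss}
\sum_ew'(e)\ge\sum_ew(e)-\sum_z(w(z)-1)_+ .
\end{equation}
If $w(z,z')>n^{-2/3}$ for some $z\ne z'$, we skip the round. Otherwise we apply Lemma~\ref{lem:match} to $w'$, and set $\phi(x):=v$ whenever the edge $\{x\}\cup R_x(\phi,v)$ is selected.

The selected edges are disjoint, and round $i$ uses only colours from $C_i$. So $\phi$ is a rainbow embedding that avoids $C_0$, and its domain is closed. We regard the construction as one process with a step for each vertex of $H$, in order. Nothing happens at inactive vertices or in skipped rounds.

\step{2}{Checking \ref{a:test}}

We use induction on $\max_x|T_x|$, which is $O(1)$. Terms with $T_x=\emptyset$ contribute equally to both sums and may be discarded. For every other $x$, let $z=z(x)$ be the last vertex of $T_x$, and define
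\[
T_x':=T_x\sm\{z\},\qquad f_x'(\theta):=\sum_vw_z(\theta,v)f_x(\theta_{z\to v}).
\]
This is again a test, and $\ex[f_x'g_{T_x'}]\le\ex[f_xg_{T_x}]$ by~\eqref{eq:peel}. In the round containing $z$, apply Lemma~\ref{lem:match}\ref{m:test} to a constant multiple of $v\mapsto f_x(\theta_{z\to v})$, for each of the $n^{O(1)}$ maps $\theta$ on $T_x'$. Since $w'\le w$, we find that wvhp, for all $x$,
\[
\ex\big[f_x(\phi)\mid\text{steps before }z(x)\big]\le f_x'(\phi)+O(1/\log n).
\]
(The left side is zero if the round is skipped or $\phi$ is not defined on all of $T_x'$.) The value $f_x(\phi)$ is known after step $z(x)$, and each vertex equals $z(x)$ for $O(1)$ vertices $x$. So Fact~\ref{fact:azuma} gives wvhp $\sum_xf_x(\phi)\le\sum_xf_x'(\phi)+O(n/\log n)$, and the induction hypothesis completes the step.

\step{3}{Wvhp no round is skipped}

It suffices to show that wvhp any two vertices of $\cH_i$ lie together in $O(n^{1/4})$ edges. Unless both are colours, they lie in at most $\Delta\Lambda$ edges, because $c$ is locally $\Lambda$-bounded and $\phi$ is injective.

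Fix two colours $\alpha,\beta$. Call an embedded vertex $z$ \emph{aligned} if some earlier embedded vertex $z'$, at distance at most $2$ from $z$, is such that $\phi(z)$ and $\phi(z')$ are the ends of a two-edge path with colours $\alpha$ and $\beta$. Given the steps before $z$, only $O(1)$ images make $z$ aligned. By Lemma~\ref{lem:match}\ref{m:spread}, the conditional probability that $z$ is aligned is at most $(\log n)^{O(1)}/n$. Hence the probability that at least $s:=\lceil n^{1/4}\rceil$ vertices are aligned is at most
\[
\binom{|V(H)|}{s}\Big(\frac{(\log n)^{O(1)}}{n}\Big)^s=n^{-\omega(1)}.
\]
If the edge $\{x\}\cup R_x(\phi,v)$ contains $\alpha$ and $\beta$, then $x$ has an aligned neighbour $z$ for which $\phi(z)v$ has colour $\alpha$ or $\beta$. Each aligned vertex thus accounts for at most $2\Delta\Lambda$ such edges, as required.

\step{4}{Checking \ref{a:size}}

We show by induction on $i$ that wvhp all but $o(n)$ vertices of $X_i$ are embedded. By the induction hypothesis, all but $o(n)$ of them are active. By Step~3, Lemma~\ref{lem:match}\ref{m:test} with $f=1$, and Fact~\ref{fact:azuma}, wvhp round $i$ embeds $\sum_ew'(e)+o(n)$ vertices. In view of~\eqref{eq:loss} and the identity $\sum_ew(e)=\sum_{x\text{ active}}w(x)$, it remains to prove that wvhp
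\begin{equation}\label{eq:goal}
\sum_{x\in X_i\text{ active}}|w(x)-1|=o(n)\qquad\text{and}\qquad\sum_{\rho\in V_i\cup C_i}(w(\rho)-1)_+=o(n).
\end{equation}

For the first sum, let $x\in X_i$ and $W(\psi):=|V_i|^{-1}\sum_{v\in V_i}\prod_{y\in N^-(x)}g(\psi(y),v)$. The sign $\sigma$ of $W-1$ does not depend on $\psi(x)$, so Fact~\ref{fact:count} gives
\[
\ex|W-1|=\ex\Big[\sigma\cdot\Big(\prod_{y\in N^-(x)}g(\psi(y),\psi(x))-1\Big)\Big]=o(1).
\]
For fixed $v$, two of the pairs $\psi(y)v$ share a colour with probability $O(1/n)$. Therefore $f_x(\psi):=|\sum_vw_x(\psi,v)-1|$ also has mean $o(1)$. As $g_{T_x}=O(1)$, applying~\ref{a:test} to this test bounds the first sum in~\eqref{eq:goal}.

For the second sum, let $\overline x$ be the closure of $\{x\}$. For $\rho\in V_i\cup C_i$, consider the deterministic quantity
\[
\lambda(\rho):=\sum_{x\in X_i}\ex\big[\one_{\{\rho\in R_x(\psi,\psi(x))\}}\,g_{\overline x}(\psi)\big].
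\]
The functions $f_x(\theta):=|V_i|\sum_{v:\,\rho\in R_x(\theta,v)}w_x(\theta,v)$, $x\in X_i$, form a test, since at most $\Delta\Lambda$ vertices $v$ contribute to each. We have $w(\rho)=\sum_xf_x(\phi)/|V_i|$. So by~\ref{a:test} and~\eqref{eq:peel}, there is $\zeta=o(1)$ such that wvhp
\[
w(\rho)\le\lambda(\rho)+\zeta\qquad\text{for all }\rho\in V_i\cup C_i.
\]
Let $B:=\{\rho:\lambda(\rho)>1-\zeta\}$. Since $\sum_\rho\lambda(\rho)=O(n)$, we have $|B|=O(n)$. In the next display, Fact~\ref{fact:count} removes every factor of $g_{\overline x}$ from the first expectation, and every factor except $g(\psi(x),\psi(y))$ from the second:
\begin{align*}
\sum_{\rho\in B}\lambda(\rho)
&\le\sum_{x\in X_i}\Big(\ex\big[\one_{\{\psi(x)\in B\}}\,g_{\overline x}\big]+\sum_{y\in N^-(x)}\ex\big[\one_{\{c(\psi(x)\psi(y))\in B\}}\,g_{\overline x}\big]\Big)\\
&=|B\cap V_i|+\sum_{\alpha\in B\cap C_i}\frac{\ell_i(\alpha)}{q_i(\alpha)}+o(n)\;\le\;|B|+o(n).
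\end{align*}
The second sum in~\eqref{eq:goal} is therefore wvhp at most $\sum_{\rho\in B}(\lambda(\rho)+\zeta-1)=o(n)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}

We now complete the embedding using the edges of $G_0$, and then deduce Theorem~\ref{thm:quasi}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $\eta:=(d_0/2)^\Delta$. For $S\In V(G)$, let $A_j(S)$ be the set of vertices of $V_j$ that are joined to all of $S$ by edges of $G_0$ with pairwise distinct colours. Enlarging $S$ can only shrink $A_j(S)$.

\step{1}{Common neighbourhoods}

Suppose that $i\ne j$, $|S|\le\Delta$ and $|A_j(S)|\ge\eta^2|V_j|$. We claim that
\begin{equation}\label{eq:typical}
|A_j(S\cup\{u\})|\ge\tfrac{d_0}2|A_j(S)|\qquad\text{for all but $o(n)$ vertices }u\in V_i.
\end{equation}
Let $B$ be the set of exceptions and $A:=A_j(S)$. At each $v\in A$, at most $\Delta\Lambda$ edges share a colour with an edge from $v$ to $S$. Hence $e_{G_0}(A,B)\le\frac{d_0}2|A||B|+O(n)$, and Lemma~\ref{lem:split}\ref{s:reg} yields $|B|=o(n)$.

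\step{2}{Choosing the partial embedding}

Let $\phi$ be given by Lemma~\ref{lem:approx}. Call $x\in X_j$ \emph{good} if $\phi$ is defined on $N[x]$ and $|A_j(\phi(N(x)))|\ge\eta|V_j|$. For $v\in V_i$ and $S\In V(G)$, call $y\in X_i$ an \emph{$(S,v)$-switch} if $\phi$ is defined on $N[y]$ and the pairs
\begin{equation}\label{eq:new}
\phi(y)u\quad(u\in S)\qquad\text{and}\qquad v\phi(z)\quad(z\in N(y))
\end{equation}
are edges of $G_0$ with pairwise distinct colours. We claim that wvhp
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{c:good} all but $o(n)$ vertices of $H$ are good;
\item\label{c:switch} there are at least $\eta^3|V_i|$ $(S,v)$-switches whenever $v\in V_i$, $|S|\le\Delta$ and $|A_i(S)|\ge\eta^2|V_i|$.
\end{enumerate}
By~\ref{a:size}, $\phi$ is defined on $N[x]$ for all but $o(n)$ vertices $x$. For $x\in X_j$, reveal $\psi$ on $N(x)$ one vertex at a time. By~\eqref{eq:typical}, the event $|A_j(\psi(N(x)))|<\eta|V_j|$ has probability $o(1)$. Applying~\ref{a:test} to the indicators of these events gives~\ref{c:good}.

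For~\ref{c:switch}, fix $S$ and $v$. For $y\in X_i$, let $f_y(\psi)$ indicate that $y$ is not an $(S,v)$-switch when $\psi$ replaces $\phi$. Let $F_y(\psi)$ indicate that $\psi(y)\in A_i(S)$ and $\psi(N(y))\In N_{G_0}(v)$. If $F_y=f_y=1$, then some edge $v\psi(z)$ shares its colour with another pair in~\eqref{eq:new}. This has probability $O(1/n)$, as we see by revealing $\psi(z)$ last. Since $F_y$ is a product of functions of single vertices, Fact~\ref{fact:count} and Lemma~\ref{lem:split}\ref{s:deg} give
\[
\ex[f_yg_{T_y}]\le\ex[g_{T_y}]-\ex[F_yg_{T_y}]+o(1)=1-\ex[F_y]+o(1)\le1-\eta^2d_0^\Delta+o(1).
\]
As $d_0^\Delta\ge2\eta$, property~\ref{c:switch} follows from~\ref{a:test}, \ref{a:size} and a union bound over $S$ and $v$. We fix $\phi$ satisfying~\ref{c:good} and~\ref{c:switch}.

\step{3}{Completion}

Let $U$ be the union of the sets $N[x]$ over all vertices $x$ that are not good. Then $|U|=o(n)$, and $\phi$ is defined outside $U$. We start from the restriction of $\phi$ to $V(H)\sm U$ and insert the vertices of $U$ one by one. Switches always refer to the original map $\phi$.

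For a vertex $x\in U\cap X_j$ that has not yet been inserted, let $S_x$ be the set of current images of its embedded neighbours. We maintain a rainbow embedding of the subgraph induced by the embedded vertices, together with the bound
\begin{equation}\label{eq:inv}
|A_j(S_x)|\ge(d_0/2)^{m}\,\eta|V_j|\ge\eta^2|V_j|,
\end{equation}
where $m$ is the number of neighbours of $x$ inserted so far. This holds initially, because either $x$ is good or $S_x=\emptyset$.

To insert $x\in U\cap X_i$, take a currently unused vertex $v\in V_i$, which exists because $|X_i|=|V_i|$. By~\eqref{eq:inv} and~\ref{c:switch}, there are at least $\eta^3|V_i|$ $(S_x,v)$-switches. We choose one of them, $y$, such that
\begin{enumerate}[label={\rm(S\arabic*)}]
\item\label{y:far} $N[y]$ contains no vertex of $U$ and no previously chosen switch;
\item\label{y:col} no edge in~\eqref{eq:new}, with $S=S_x$, has a colour used in an earlier insertion;
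\item\label{y:typ} $|A_j(S_{x'}\cup\{\phi(y)\})|\ge\frac{d_0}2|A_j(S_{x'})|$ for all $j$ and all neighbours $x'\in U\cap X_j$ of $x$ that have not yet been inserted.
\end{enumerate}
Each condition excludes only $o(n)$ vertices $y$. For~\ref{y:far} this is clear, and for~\ref{y:typ} it follows from~\eqref{eq:typical}, \eqref{eq:inv} and the injectivity of $\phi$. For~\ref{y:col}, the earlier insertions used at most $2\Delta|U|=o(n)$ colours. Each of these appears on $O(1)$ edges at $S_x\cup\{v\}$, and so excludes $O(1)$ vertices $y$. Hence a suitable $y$ exists.

Now move $y$ to $v$ and place $x$ at $\phi(y)$. By~\ref{y:far}, all of $N[y]$ was still in its original position, and $y$ is not adjacent to $x$. So we again have an embedding, and its new edges are those in~\eqref{eq:new}. Their colours are distinct and lie in $C_0$, which $\phi$ avoids. By~\ref{y:col}, the embedding is still rainbow. Since $y$ has no neighbour in $U$, moving it changes none of the sets $S_{x'}$, and so~\ref{y:typ} preserves~\eqref{eq:inv}. Once all of $U$ has been inserted, we have the required embedding of~$H$.
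\end{proof}

The remaining deduction is the one given in~\cite{EGJ}, and we include it for completeness. It uses the Hajnal--Szemer\'edi theorem~\cite{HS}: a graph of maximum degree less than $r$ has a partition into $r$ independent sets whose sizes differ by at most one.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Let $r:=\Delta+1$, and let $\eps_1$ be given by Lemma~\ref{lem:main} for $d,\gamma/2,\Delta,\Lambda,r$. Put $\eps:=\min\{\eps_1/(2r),\gamma d/4\}$, let $n$ be large, and put $m:=\lfloor n/r\rfloor$. We may assume that $e(H)>0$. Partition $V(H)$ into independent sets $X_1,\dots,X_r$ of size $m$ or $m+1$.

Assign each vertex of $G$ independently and uniformly to one of $V_1,\dots,V_r$. Let $e^\alpha(G)$ be the number of edges of colour $\alpha$. By Fact~\ref{fact:azuma}, wvhp every vertex $v$ has $\deg_G(v)/r\pm n^{2/3}$ neighbours in each $V_i$, and $e^\alpha_G(V_j,V_i)\le2e^\alpha(G)/r^2+n^{2/3}$ for all $\alpha$ and $j<i$. The vector $(|X_i|)_{i\in[r]}$ is a most likely value of $(|V_i|)_{i\in[r]}$, so it occurs with probability at least $(n+1)^{-r}$. Hence some partition has all these properties and satisfies $|V_i|=|X_i|$ for all~$i$.

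Every pair $G[V_j,V_i]$ is then $(\eps_1,d)$-super-regular. Moreover, for each colour $\alpha$,
\[
\sum_{j<i}e^\alpha_G(V_j,V_i)\,e_H(X_j,X_i)\le\frac{2(1-\gamma)e(G)}{r^2}+\Delta n^{5/3}\le(1-\gamma/2)dm^2,
\]
since $2e(G)\le(d+\eps)n^2$. Lemma~\ref{lem:main}, with $m$ in place of $n$, gives a rainbow copy of~$H$.
\end{proof}

\end{document}
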